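\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introPair}{Pair Rule}
\newtheorem*{introPos}{Positivity Theorems}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\adj}{\operatorname{adj}}

\title[Two-sheeted graphs and positivity]{Two-sheeted graphs and positivity in linear Laurent phenomenon algebras}
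\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that products of cluster variables in a linear Laurent
phenomenon algebra expand into cluster monomials with nonnegative coefficients.
This conjecture of Lam and Pylyavskyy was recently settled by Glew and
Pylyavskyy, and by Tang. Our proof adds edges to a graph, one at a time, and
follows the change in its determinant. Laurent positivity, first proved by
Glew, is a consequence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Positivity for cluster algebras and LP algebras}

In a cluster algebra of Fomin and Zelevinsky \cite{FZ}, each cluster variable
is a Laurent polynomial in each cluster, and the coefficients are nonnegative
\cite{LS,GHKK}. The Laurent phenomenon (LP) algebras of Lam and Pylyavskyy
\cite{LP1} allow exchange polynomials with any number of terms. Laurent
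expansions still exist there, but they may have negative coefficients.

For the linear LP algebras attached to directed graphs, Lam and Pylyavskyy
\cite[Conjectures~7.1 and~7.3]{LP2} predicted positivity both of Laurent
expansions and of expansions into cluster monomials. After work on trees
\cite{BCKZ1,BCKZ2,DTW}, the first prediction was confirmed by Glew \cite{Glew},
and the second by Glew and Pylyavskyy \cite{GP} and by Tang \cite{Tang}. Here we
prove both using elementary properties of determinants.

\subsection{Linear LP algebras}

Fix a directed graph $\Gamma$ on $[n]$ with no loops or multiple edges. Put an
indeterminate weight $c_{ij}$ on each edge $i\to j$, and let $c_{ij}=0$ for all
other pairs. Given further indeterminates $A_1,\ldots,A_n$ and
$X_1,\ldots,X_n$, define an $n\times n$ matrix $M$ by
\begin{equation}\label{eq:M}
M_{ii}=Y_i=\frac{A_i+\sum_jc_{ij}X_j}{X_i},
\qquad M_{ij}=-c_{ij}\quad(i\ne j).
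\end{equation}
For $S\subseteq[n]$ write $Y_S=\det M_{S,S}$, so that $Y_\emptyset=1$. When
every edge has weight $1$, the $X_i$ and the minors $Y_I$ of nonempty strongly
connected sets are the cluster variables of the linear LP algebra $\cA_\Gamma$.
A \emph{cluster monomial} is a monomial in the variables of a single cluster.
The clusters are recalled in Theorem~\ref{thm:LP}, which is the only result we
use without proof.

\subsection{Statements of the main results}

Place the induced graphs $\Gamma[I]$ and $\Gamma[J]$ on two separate sheets.
Their disjoint union has determinant $Y_IY_J$. Now let an edge of $\Gamma$
cross to the other sheet whenever its target is present only there. One row
operation and one column operation on blocks show that the determinant becomes
$Y_{I\cup J}Y_{I\cap J}$. Each added edge lowers the determinant by a positive
combination of determinants of smaller graphs of the same kind, so induction
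gives the following rule.

\begin{introPair}[Theorem~\ref{thm:pair}]
For $I,J\subseteq[n]$, the product $Y_IY_J$ is an $\NN[c]$-linear combination
of the products $Y_{I'\cup J'}Y_{I'\cap J'}$ with $I'\subseteq I$ and
$J'\subseteq J$.
\end{introPair}

Cramer's rule gives a similar formula for $X_iY_K$. Iterating the two formulas
proves part~(i) below, and we deduce part~(ii) from it.

\begin{introPos}[Corollaries~\ref{cor:monomials} and~\ref{cor:laurent}]
Let $\Gamma$ be any directed graph as above.
\begin{enumerate}[leftmargin=2.2em,label=\textup{(\roman*)}]
\item Any product of cluster variables of $\cA_\Gamma$ is an
$\NN[A_1,\ldots,A_n]$-linear combination of cluster monomials.
\item The Laurent expansion of any cluster variable in any cluster has its
coefficients in $\NN[A_1,\ldots,A_n]$.
\end{enumerate}
\end{introPos}

As in \cite{GP}, we prove both statements with arbitrary edge weights
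(Theorems~\ref{thm:straight} and~\ref{thm:laurent}).

Section~\ref{sec:paths} recalls the clusters and the expansion of a cofactor
over paths. Section~\ref{sec:pair}, which contains the new idea, proves the
pair rule. Part~(i) is proved in Section~\ref{sec:straight} and part~(ii) in
Section~\ref{sec:laurent}.

\subsection{A small example}

Our running example is the graph on the left of Figure~\ref{fig:sheets}. Put
$q=c_{12}c_{23}c_{34}c_{41}$ and $f=c_{24}c_{42}$, and take $I=\{1,2,4\}$ and
$J=\{2,3,4\}$. The two crossing edges create a single new cycle
$1\to2\to\bar3\to\bar4\to1$. It has weight $q$ and misses the vertices $4$ and
$\bar2$, which gives
\[
Y_{124}Y_{234}=Y_{1234}Y_{24}+q\,Y_4Y_2.
\]
Repeat the construction with the two leftover vertices. The edges $4\to\bar2$
and $\bar2\to4$ are now allowed, and we find $Y_4Y_2=Y_{24}+f$. Hence
\begin{equation}\label{eq:intro}
\boxed{Y_{124}Y_{234}=Y_{1234}Y_{24}+q\,Y_{24}+qf.}
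\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
  vert/.style={circle,draw,inner sep=1pt,minimum size=14pt,font=\small},
  arr/.style={-{Stealth[length=2mm]},semithick}]
  \node[vert] (a1) at (0,0) {$1$};
  \node[vert] (a2) at (1.2,0.9) {$2$};
  \node[vert] (a3) at (2.4,0) {$3$};
  \node[vert] (a4) at (1.2,-0.9) {$4$};
  \draw[arr] (a1) -- (a2); \draw[arr] (a2) -- (a3);
  \draw[arr] (a3) -- (a4); \draw[arr] (a4) -- (a1);
  \draw[arr] (a2) to[bend left=15] (a4);
  \draw[arr] (a4) to[bend left=15] (a2);
  \begin{scope}[xshift=5cm]
    \node[vert] (b1) at (0,0) {$1$};
    \node[vert] (b2) at (1.2,0.9) {$2$};
    \node[vert] (b4) at (1.2,-0.9) {$4$};
    \node[vert] (d2) at (3,0.9) {$\bar2$};
    \node[vert] (d4) at (3,-0.9) {$\bar4$};
    \node[vert] (d3) at (4.2,0) {$\bar3$};
    \draw[arr] (b1) -- (b2); \draw[arr] (b4) -- (b1);
    \draw[arr] (b2) to[bend left=15] (b4);
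    \draw[arr] (b4) to[bend left=15] (b2);
    \draw[arr] (d2) -- (d3); \draw[arr] (d3) -- (d4);
    \draw[arr] (d2) to[bend left=15] (d4);
    \draw[arr] (d4) to[bend left=15] (d2);
    \draw[arr,dashed] (b2) .. controls (2.4,1.9) and (4.2,1.7) .. (d3);
    \draw[arr,dashed] (d4) .. controls (1.8,-1.9) and (0,-1.7) .. (b1);
  \end{scope}
\end{tikzpicture}
\caption{Left: the running graph. Right: the two-sheeted graph for
$I=\{1,2,4\}$ and $J=\{2,3,4\}$. Bars mark the second sheet, and the crossing
edges are dashed.}\label{fig:sheets}
\end{figure}

\subsection*{Conventions}
The set $\NN$ includes $0$, and $Y_{124}$ stands for $Y_{\{1,2,4\}}$. Let
$R=\ZZ[c,A_1,\ldots,A_n]$ and $R_+=\NN[c,A_1,\ldots,A_n]$. All proofs apply
unchanged when the edge weights equal $1$, in which case $\NN[c]$ means $\NN$.
Paths are directed and repeat no vertex; a single vertex is a path.

\subsection{AI statement}
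This paper was written by Claude (Anthropic). Its proofs and examples have not
been checked with computer algebra or a proof assistant.

\subsection{Earlier proofs}

The closest work is \cite{GP}. From it we take the edge weights and the plan of
straightening a monomial by a pair rule and an exit-path identity. The pair rule
there is obtained from acyclic functions, Wilson's cycle popping, a formula in
terms of leveled heaps, and a bijection that strips the boundaries of a heap.
Lemma~\ref{lem:sheets} and the induction in Theorem~\ref{thm:pair} replace
these four steps. The longer route also expresses the coefficients as sums over
heaps \cite[Theorems~3.5 and~4.2]{GP}. We do not need or reprove those formulas;
our coefficients come from a subtraction-free recursion.

Positive formulas for $Y_IY_J$ were known earlier when $|I\cap J|\le1$
\cite{DTW} and when $|J\setminus I|=1$ \cite[Lemma~4.6]{Glew}. Glew proves the
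latter by two inductions on path polynomials, and derives (ii) from it. Tang
obtains (i), within a stronger result on atomic bases, from Glew's theorem and a
separation argument for monomials. (We rely on \cite{GP} for this description of
\cite{Tang}.) We go in the opposite direction, from (i) to (ii), by an argument
that Hernandez and Leclerc used for cluster algebras
\cite[Proposition~2.2]{HL}.

\section{Paths and principal minors}\label{sec:paths}

\subsection{Flags and clusters}

A \emph{flag} $N$ is a chain $\emptyset=N_0\subset N_1\subset\cdots\subset N_r$
of subsets of $[n]$ with $|N_k|=k$, where $0\le r\le n$. To it we attach two sets:
\begin{align*}
\bz_N&=\{Y_{N_1},\ldots,Y_{N_r}\}\cup\{X_j:j\notin N_r\},\\
\bx_N&=\{Y_K:K\text{ is a strongly connected component of some }\Gamma[N_k]\}
        \cup\{X_j:j\notin N_r\}.
\end{align*}
In a suitable order, the matrix $M_{S,S}$ is block triangular, with one diagonal
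block for each strongly connected component of $\Gamma[S]$. Therefore
\emph{every element of $\bz_N$ is a monomial in $\bx_N$}.

\begin{theorem}[{\cite[Theorem~1.1, Lemma~3.4, Proposition~4.5]{LP2}}]\label{thm:LP}
Let all edge weights be $1$. The cluster variables of $\cA_\Gamma$ are the $X_i$
and the $Y_I$ with $I$ nonempty and strongly connected. The clusters are the
sets $\bx_N$, where $N$ runs over all flags.
\end{theorem}

In \cite{LP2} a flag is called an activation sequence, and step $k$ records only
the component of $\Gamma[N_k]$ containing the new vertex. This gives the same
set $\bx_N$, since the other components are components of $\Gamma[N_{k-1}]$.

\begin{definition}[Standard monomials]
Let $a\in\NN^n$ and $X^a=\prod_iX_i^{a_i}$. The monomial
$X^aY_{I_1}\cdots Y_{I_m}$ is \emph{standard} if the sets $I_s$ are totally
ordered by inclusion and $a_i=0$ for all $i\in\bigcup_sI_s$. The order of the
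factors, and any factors $Y_\emptyset$, are ignored.
\end{definition}

Any chain of sets can be refined to a flag with the same largest member. Thus
the standard monomials are exactly the monomials in the various sets $\bz_N$.
With unit weights, each of them is a cluster monomial.

\subsection{Cofactors as sums over paths}

Let $G$ be any finite directed graph without loops or multiple edges, with
weights on its vertices and edges. Let $M_G$ be the matrix with the vertex
weights on the diagonal, the entry $-c_e$ in position $(v,u)$ for an edge
$e\colon v\to u$ of weight $c_e$, and zeros elsewhere. Put $Y(G)=\det M_G$, which
is $1$ if $G$ has no vertices. For example, giving the vertex $i$ of $\Gamma$
the weight $Y_i$, we have $Y(\Gamma[S])=Y_S$.

For a path $p$, let $c^p$ be the product of the weights of its edges, and let
$G-p$ be the result of deleting its vertices. The following description of the
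adjugate matrix is classical; compare \cite[Chapter~4]{Godsil} and
\cite[Section~4]{LP2}.

\begin{lemma}[Path formula]\label{lem:path}
For any vertices $u,v$ of $G$,
\[
\adj(M_G)_{uv}=\sum_{p\colon u\rightsquigarrow v}c^p\,Y(G-p),
\]
where $p$ runs over the paths in $G$ from $u$ to $v$.
\end{lemma}

\begin{proof}
The left side is the cofactor of position $(v,u)$. It is the sum of
$\operatorname{sgn}(\sigma)\prod_{w\ne v}(M_G)_{w,\sigma(w)}$ over the
permutations with $\sigma(v)=u$. In a nonzero term, the cycle of $\sigma$
through $v$ is a path $p$ from $u$ to $v$, closed up by $v\mapsto u$. If $p$ has
$\ell\ge0$ edges, this cycle has sign $(-1)^\ell$, and the entries along $p$
multiply to $(-1)^\ell c^p$. Summing over the permutations of the other vertices
gives $Y(G-p)$.
\end{proof}

We use the formula twice.

\begin{corollary}[Adding an edge]\label{cor:edge}
Let $u\ne v$, and let $e\colon v\to u$ be a weighted edge not in $G$. Then
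\begin{equation}\label{eq:edge}
Y(G)=Y(G+e)+\sum_{p\colon u\rightsquigarrow v}c_e\,c^p\,Y(G-p).
\end{equation}
\end{corollary}

\begin{proof}
Adding $e$ lowers the entry in position $(v,u)$ by $c_e$. It therefore lowers
the determinant by $c_e\adj(M_G)_{uv}$.
\end{proof}

\begin{corollary}[Exit-path identity {\cite[Lemma~4.7]{LP2}}]\label{cor:exit}
If $i\in K\subseteq[n]$, then
\begin{equation}\label{eq:exit}
X_iY_K=\sum_{k\in K}\ \sum_{p\colon i\rightsquigarrow k}
 c^p\Bigl(A_k+\sum_{j\notin K}c_{kj}X_j\Bigr)Y_{K\setminus p},
\end{equation}
where the paths lie in $\Gamma[K]$ and $K\setminus p$ is the set of vertices of
$K$ not on $p$.
\end{corollary}

\begin{proof}
By \eqref{eq:M}, we have $\sum_{j\in K}M_{kj}X_j=A_k+\sum_{j\notin K}c_{kj}X_j$
for each $k\in K$. Multiply this linear system by $\adj(M_{K,K})$ and take
row $i$.
\end{proof}

\section{The pair rule}\label{sec:pair}

\subsection{Two-sheeted graphs}

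\begin{definition}\label{def:sheets}
For $I,J\subseteq[n]$, the graph $\Gamma(I,J)$ has two disjoint \emph{sheets} of
vertices, one a copy of $I$ and the other a copy of $J$. Each copy of $i$ has
weight $Y_i$. For each edge $i\to j$ of $\Gamma[I\cup J]$ and each copy $v$ of
$i$, there is one edge of weight $c_{ij}$ from $v$ to a copy of $j$. It goes to
the copy on the sheet of $v$ if that copy exists. Otherwise it goes to the copy
on the other sheet, and is called a \emph{crossing edge}.
\end{definition}

Without its crossing edges, $\Gamma(I,J)$ is the disjoint union of $\Gamma[I]$
and $\Gamma[J]$. We need two properties of the whole graph.

\begin{lemma}[Two sheets]\label{lem:sheets}
Let $I,J\subseteq[n]$.
\begin{enumerate}[leftmargin=2.2em,label=\textup{(\alph*)}]
\item $Y(\Gamma(I,J))=Y_{I\cup J}\,Y_{I\cap J}$.
\item If $I'\subseteq I$ and $J'\subseteq J$, then every edge of $\Gamma(I,J)$
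between two vertices of $\Gamma(I',J')$ is an edge of $\Gamma(I',J')$, with the
same weight.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $P=I\setminus J$, $K=I\cap J$ and $Q=J\setminus I$. List the first sheet
in the order $P,K$ and then the second in the order $Q,K$. The matrix of
$\Gamma(I,J)$ is the one on the left below. Adding the fourth block column to
the second, and then subtracting the second block row from the fourth, gives the
one on the right:
\[
\begin{pmatrix}
M_{PP}&M_{PK}&M_{PQ}&0\\
M_{KP}&M_{KK}&M_{KQ}&0\\
M_{QP}&0&M_{QQ}&M_{QK}\\
M_{KP}&0&M_{KQ}&M_{KK}
\end{pmatrix}
\longrightarrow
\left(\begin{array}{ccc|c}
M_{PP}&M_{PK}&M_{PQ}&0\\
M_{KP}&M_{KK}&M_{KQ}&0\\
M_{QP}&M_{QK}&M_{QQ}&M_{QK}\\ \hline
0&0&0&M_{KK}
\end{array}\right).
\]
The two diagonal blocks have determinants $Y_{I\cup J}$ and $Y_{I\cap J}$.

(b) This is clear for an edge within a sheet. An edge crosses because its target
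has no copy on the starting sheet, and this remains true when the sheets shrink.
\end{proof}

The computation in (a) is an instance of the usual factorization of a
characteristic polynomial along an equitable partition \cite[Section~9.3]{GR}.
Here each cell consists of the copies of one vertex.

\subsection{Adding the missing edges}

For the induction, we prove the pair rule for all \emph{spanning subgraphs} of
$\Gamma(I,J)$, that is, all graphs obtained from it by deleting edges.

\begin{theorem}[Pair rule]\label{thm:pair}
If $G$ is a spanning subgraph of $\Gamma(I,J)$, then $Y(G)$ is an
$\NN[c]$-linear combination of the products $Y_{I'\cup J'}Y_{I'\cap J'}$ with
$I'\subseteq I$ and $J'\subseteq J$. In particular, so is $Y_IY_J$.
\end{theorem}

\begin{proof}
Induct first on $|I|+|J|$, and then on the number of edges of $\Gamma(I,J)$
missing from $G$. If none is missing, use Lemma~\ref{lem:sheets}(a).

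Otherwise apply \eqref{eq:edge} to a missing edge $e$. The graph $G+e$ has one
missing edge fewer. The sheets of each graph $G-p$ are subsets $I'\subseteq I$
and $J'\subseteq J$ with $|I'|+|J'|<|I|+|J|$, and $G-p$ is a spanning subgraph
of $\Gamma(I',J')$ by Lemma~\ref{lem:sheets}(b). So the induction hypothesis
applies to every term on the right of \eqref{eq:edge}.

For the last assertion, let $G$ be $\Gamma(I,J)$ without its crossing edges.
\end{proof}

\begin{remark}
The proof computes the expansion without subtraction. At each step we either add
an edge, or delete a cycle that this edge would close and record its weight. The
first choice, made every time, gives the term $Y_{I\cup J}Y_{I\cap J}$. The rule
thus refines the classical inequality $Y_IY_J\ge Y_{I\cup J}Y_{I\cap J}$ for
principal minors of $M$-matrices; see \cite{Fan}.
\end{remark}

\section{Positive straightening}\label{sec:straight}

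The pair rule and the exit-path identity each produce a set smaller than all the
sets they replace. One statistic therefore controls both.

\begin{theorem}[Weighted straightening]\label{thm:straight}
Every monomial $X^aY_{I_1}\cdots Y_{I_m}$ is an $R_+$-linear combination of
standard monomials.
\end{theorem}

\begin{proof}
Keep $m$ fixed, allowing the sets $I_s$ to be empty. The quantity
\[
\Phi=2^{-|I_1|}+\cdots+2^{-|I_m|}
\]
takes only finitely many values. So it suffices to write a nonstandard monomial
as an $R_+$-linear combination of monomials with larger $\Phi$. There are two
ways to be nonstandard.

Suppose two of the sets, $I$ and $J$, are incomparable. Expand $Y_IY_J$ by
Theorem~\ref{thm:pair}. In each term, $I'\cap J'\subseteq I\cap J$ is a proper
subset of both $I$ and $J$. Hence $2^{-|I'\cap J'|}\ge2^{-|I|}+2^{-|J|}$, and the
further summand $2^{-|I'\cup J'|}$ makes $\Phi$ strictly larger.

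Suppose instead that $a_i>0$ for some $i\in I_s$. Expand $X_iY_{I_s}$ by
\eqref{eq:exit}. Each term replaces $I_s$ by a proper subset $I_s\setminus p$, so
again $\Phi$ increases.
\end{proof}

If $a=0$, only the first case occurs, and the coefficients lie in $\NN[c]$. Now
give every edge the weight $1$. Standard monomials are then cluster monomials, and we
obtain \cite[Conjecture~7.3(ii)]{LP2}.

\begin{corollary}\label{cor:monomials}
Any product of cluster variables of $\cA_\Gamma$ is an
$\NN[A_1,\ldots,A_n]$-linear combination of cluster monomials.
\end{corollary}

\section{Laurent positivity}\label{sec:laurent}

After its denominator is cleared, a Laurent expansion in $\bz_N$ is an expansion
into standard monomials. We show that the former exists and that the latter is
unique.

\subsection{Uniqueness and existence of expansions}

With unit weights, the next two lemmas are versions of known results: the linear
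independence of cluster monomials \cite[Theorem~3.1]{DTW} and the Laurent
phenomenon \cite[Theorem~5.1]{LP1}. We include direct proofs, which allow
weights.

\begin{lemma}\label{lem:indep}
The standard monomials are linearly independent over $R$.
\end{lemma}

\begin{proof}
Grade $R[X_1^{\pm1},\ldots,X_n^{\pm1}]$ by total degree in the $X_i$. All terms
in the entries of $M$ have degree zero, except for the terms $A_i/X_i$ on the
diagonal. So the lowest-degree part of $Y_S$ is $\prod_{i\in S}A_i/X_i$. That of
$X^aY_{I_1}\cdots Y_{I_m}$ is then $A^UX^{a-U}$, where $U_i$ counts the sets
$I_s$ containing $i$.

For a standard monomial, $a$ and $U$ have disjoint supports, so $a-U$ determines
both. Moreover, $U$ determines the chain, whose nonempty members are the nonempty
sets $\{i:U_i\ge k\}$ with $k\ge1$. Distinct standard monomials thus have
distinct exponents $a-U$, and in a nontrivial linear combination the terms of
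least degree cannot cancel.
\end{proof}

\begin{lemma}\label{lem:laurent}
For any flag $N$, all $X_i$ and all $Y_S$ lie in the ring
$\cL=R[z^{\pm1}:z\in\bz_N]$.
\end{lemma}

\begin{proof}
Renumber the vertices so that $N_k=[k]$ for $k\le r$. Expanding along the last
row shows that $Y_{[k]}-Y_kY_{[k-1]}$ is a polynomial in $Y_1,\ldots,Y_{k-1}$
over $R$. Since $Y_{[k-1]}$ is invertible in $\cL$, induction gives
$Y_1,\ldots,Y_r\in\cL$. Hence $Y_S\in\cL$ for $S\subseteq[r]$.

Dividing \eqref{eq:exit} for $K=[r]$ by $Y_{[r]}$ now gives $X_i\in\cL$ for
$i\le r$. For $j>r$ the variable $X_j$ is invertible in $\cL$, so $Y_j\in\cL$ by
\eqref{eq:M}. All entries of $M$, and therefore all its minors, lie in $\cL$.
\end{proof}

\subsection{Clearing the denominator}

\begin{theorem}[Weighted Laurent positivity]\label{thm:laurent}
For any flag $N$, each $X_i$ and each $Y_S$ is a Laurent polynomial in $\bz_N$,
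and hence in $\bx_N$, with coefficients in $R_+$.
\end{theorem}

\begin{proof}
Let $g$ be $X_i$ or $Y_S$. By Lemma~\ref{lem:laurent}, there is a monomial $z$ in
$\bz_N$ such that $zg$ is a polynomial in $\bz_N$ over $R$. Distinct monomials in
$\bz_N$ are distinct standard monomials, so by Lemma~\ref{lem:indep} this
polynomial is the only expansion of $zg$ into standard monomials. But $zg$ is a
monomial in the $X_j$ and the minors, so Theorem~\ref{thm:straight} puts the
coefficients in $R_+$. Divide by $z$. To pass to $\bx_N$, write each element of
$\bz_N$ as a monomial in $\bx_N$.
\end{proof}

With unit weights, the sets $\bx_N$ are all the clusters by
Theorem~\ref{thm:LP}. This gives the theorem of Glew \cite[Theorem~5.1]{Glew}.

\begin{corollary}\label{cor:laurent}
The Laurent expansion of any cluster variable of $\cA_\Gamma$ in any cluster has
its coefficients in $\NN[A_1,\ldots,A_n]$.
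\end{corollary}

The same holds for exchange polynomials. If $x$ mutates to $x'$, then its
exchange polynomial is $xx'$ times a monomial in the cluster of $x$.

\begin{example}
In the running graph, take the flag
$\{2\}\subset\{2,4\}\subset\{1,2,4\}\subset[4]$. Its members are strongly
connected, so $\bx_N=\bz_N=\{Y_2,Y_{24},Y_{124},Y_{1234}\}$. For $g=Y_{234}$ we
may take $z=Y_{124}$. The straightening of $zg$ is \eqref{eq:intro}, and so
\[
Y_{234}=\frac{Y_{1234}Y_{24}+q\,Y_{24}+qf}{Y_{124}}.
\]
\end{example}

\end{document}
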